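\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Hom}{\operatorname{Hom}_G}
\newcommand{\End}{\operatorname{End}_G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda_s^{r_1,r_2}}

\begin{document}

\title[On the Intertwining Algebra of $L^2(\mathcal{P}(\Omega))$]
{On the Intertwining Algebra of $L^2(\mathcal{P}(\Omega))$: \\
Averages and the Multiplication Table}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega$ be a finite set, and consider the operators on
$L^2(\mathcal{P}(\Omega))$ which commute with the permutations of
$\Omega$. Marco and Parcet found the multiplication table of a
natural basis of this algebra, whose kernels are Hahn polynomials
normalized at the origin. We give a short proof of their theorem,
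for all values of the parameters at once. We show that each basis
element is an explicit multiple of a quotient of two averaging
operators, so that products are computed by cancellation. The proof
uses Schur's lemma, one count of subsets and one trace.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the group of permutations of a set $\Omega$ with $n$
elements, let $X = \mathcal{P}(\Omega)$ be its power set, and let
$X_r$ consist of the subsets with $r$ elements. For $s \le r \le
n-s$, the space $L^2(X_r)$ contains exactly one copy $L^2(X_r)_s$ of
a certain irreducible representation of $G$, whose dimension is
$$d_s = \binom{n}{s} - \binom{n}{s-1}.$$
Up to a scalar there is thus a single intertwining map $\La$ from
$L^2(X_{r_1})_s$ onto $L^2(X_{r_2})_s$, and these maps form a basis
of $\End(L^2(X))$. The entry of $\La$ at $(x_2,x_1)$ is a polynomial
in $|x_2 \setminus x_1|$. Marco and Parcet fix the scalar by giving
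this polynomial the value $1$ at $0$, and their main result
\cite[Theorem 2.10]{MP1} is the multiplication table
$$\Lambda_s^{r_2,r_3} \circ \La = \frac{\binom{n}{r_2}}{d_s} \,
\Lambda_s^{r_1,r_3}.$$
The content of the theorem is the value of the constant. The
obstacle is that $|x_2 \setminus x_1|$ never vanishes when $r_2 >
r_1$, so the normalizing value is then an extrapolation and not an
entry of the matrix.

Our purpose is to prove this formula without computing any of the
polynomials. Let $A_r$ be the operator which averages a function on
$X_s$ over the $s$-element subsets of a set in $X_r$. We show that it
maps $L^2(X_s)_s$ isomorphically onto $L^2(X_r)_s$, and that on these
spaces
$$\La = \frac{\binom{n}{r_1}}{d_s} \, A_{r_2} \circ A_{r_1}^{-1}.$$
The table follows at sight. The reason for this identity is that the
value at $0$ of the polynomial attached to $A_{r_2} \circ
A_{r_1}^{-1}$ does not depend on $r_2$. We may therefore take $r_2 =
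r_1$, and then the value is a diagonal entry of a projection.

The proof in \cite{MP1} treats the case $r_1 \ge r_2 \ge r_3$ through
the functional equation of spherical functions. It reaches the other
orderings by means of formulas for adjoints and complements, which
rest on an explicit computation of kernels. The sequel \cite{MP2}
gives two proofs of the analogue for subspaces, one by hypergeometric
polynomials and one by spherical functions. The algebra
$\End(L^2(X))$ is also known as the Terwilliger algebra of the
hypercube \cite{Go}, and in other normalizations its multiplication
is described by its block diagonalization. Schrijver \cite{Sch} and
Srinivasan \cite{Sr} obtain the latter from the norms of the powers of
the up operator and a binomial inversion. Vallentin \cite{V} obtains
it from Dunkl's formulas for the intertwining functions and their
norms. The argument below needs no functional or difference equation,
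no norm, no summation identity and no distinction of cases.

The individual ingredients are not new. The count in Lemma
\ref{lemma} appears in \cite[equation (2) and Lemma 2.7]{MP1}, where
it is applied to the explicitly computed kernel of
$\Lambda_s^{r_1,s}$. It also underlies the transformation formula for
Hahn polynomials in Dunkl's theory, see \cite{D} and \cite[Section
2]{Sca}. The injectivity of $A_r$ goes back to Gottlieb \cite{Got}
and Kantor \cite{K}. Finding the diagonal of a projection from its
trace is standard, and so is building matrix units through one fixed
copy of a representation; both devices occur in \cite{V}. Our
contribution is the observation that the count, applied to an
\emph{unknown} kernel and followed by the trace, already gives the
whole theorem, including the existence of the normalization. We prove
everything we use, apart from complete reducibility and Schur's lemma.

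Section \ref{section1} recalls the classical facts which are needed
to state the theorem. Section \ref{section2} contains the proof, and
closes with remarks on the degree of the kernels and on Grassmann
graphs.

\section{Kernels and irreducible components} \label{section1}

We write $\wedge$ for min and $\vee$ for max, and for $0 \le a,b \le
n$ we put
$$N(a,b) = a \wedge (n-a) \wedge b \wedge (n-b).$$
An operator $T: L^2(X_a) \to L^2(X_b)$ commutes with $G$ exactly when
its matrix is constant on the orbits of $G$ in $X_b \times X_a$. The
orbit of $(x,y)$ is determined by $k = |x \setminus y|$, which runs
over the $N(a,b)+1$ integers with $0 \vee (b-a) \le k \le b \wedge
(n-a)$. By interpolation, each $T \in \Hom(L^2(X_a),L^2(X_b))$ has a
unique polynomial $\xi_T$ of degree at most $N(a,b)$ such that
$$(T\psi)(x) = \sum_{y \in X_a} \xi_T(|x \setminus y|) \, \psi(y).$$
We call $\xi_T$ the \emph{kernel} of $T$. The map $T \mapsto \xi_T$
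is a linear isomorphism onto the polynomials of degree at most
$N(a,b)$. If $a = b$, every diagonal entry of $T$ equals $\xi_T(0)$,
so that
\begin{equation} \label{trace}
\tr T = \binom{n}{a} \, \xi_T(0).
\end{equation}

The next statement is the two-row case of Young's rule. For
completeness we include the usual proof by counting orbits, which is
also the one in \cite{MP1}. By convention $\binom{n}{-1} = 0$ and
$L^2(X_{-1}) = 0$.

\begin{Pro} \label{young}
There are inequivalent irreducible representations $\mathcal{V}_s$ of
$G$, for $0 \le s \le n/2$, with $\dim \mathcal{V}_s = d_s$ and
$$L^2(X_r) = \bigoplus_{s=0}^{r \wedge (n-r)} L^2(X_r)_s, \qquad
L^2(X_r)_s \simeq \mathcal{V}_s.$$
\end{Pro}

\begin{proof}
The algebra $\End(L^2(X_a))$ consists of symmetric matrices, so it is
commutative and $L^2(X_a)$ is multiplicity-free. By Schur's lemma,
$L^2(X_a)$ and $L^2(X_b)$ then share exactly $N(a,b)+1$ irreducible
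components. In particular $L^2(X_a)$ has $N(a,a)+1$ components, and
all of them occur in $L^2(X_b)$ when $N(a,a) \le N(b,b)$. Hence
$L^2(X_r) \simeq L^2(X_{n-r})$, and for $s \le n/2$ we have $L^2(X_s)
\simeq L^2(X_{s-1}) \oplus \mathcal{V}_s$ with $\mathcal{V}_s$ a new
irreducible representation.
\end{proof}

Maps defined on $L^2(X_r)_s$ will always be extended by zero on the
other components. By Schur's lemma, $\End(L^2(X))$ is the direct sum
of the one-dimensional spaces $\Hom(L^2(X_a)_s, L^2(X_b)_s)$ with $s
\le a,b \le n-s$.

\section{The use of an averaging operator} \label{section2}

Fix $0 \le s \le n/2$. For $s \le r \le n-s$ we define the
intertwining operator $A_r: L^2(X_s) \to L^2(X_r)$ by
$$(A_r \psi)(x) = \binom{r}{s}^{-1} \sum_{z \subset x, \ |z| = s}
\psi(z).$$

\begin{Lem} \label{lemma}
Let $s \le a,b \le n-s$ and $T \in \Hom(L^2(X_a),L^2(X_s))$. Then
$$\xi_{A_b \circ T}(0) = \xi_T(0).$$
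Moreover, $A_b \circ T \neq 0$ whenever $T \neq 0$.
\end{Lem}

\begin{proof}
Let $x \in X_b$ and $y \in X_a$ satisfy $|x \setminus y| = k$. Exactly
$\binom{k}{j} \binom{b-k}{s-j}$ of the $s$-element subsets $z$ of $x$
have $|z \setminus y| = j$. So the entry of $A_b \circ T$ at $(x,y)$
is $p(k)$, where
\begin{equation} \label{count}
p(t) = \binom{b}{s}^{-1} \sum_{j=0}^s \binom{t}{j} \binom{b-t}{s-j}
\, \xi_T(j).
\end{equation}
This polynomial has degree at most $s \le N(a,b)$, and therefore $p =
\xi_{A_b \circ T}$. At $t = 0$ only the term $j = 0$ survives, which
gives $p(0) = \xi_T(0)$.

If $T \neq 0$, let $i$ be the least of $0, 1, \ldots, s$ with
$\xi_T(i) \neq 0$. At $t = i$ only the term $j = i$ survives, and it
is not zero because $\binom{b-i}{s-i} > 0$. Thus $p \neq 0$, that is,
$A_b \circ T \neq 0$.
\end{proof}

\begin{The}[Marco and Parcet] \label{main}
Let $s \le r_1,r_2,r_3 \le n-s$. There is a unique operator $\La \in
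\Hom(L^2(X_{r_1})_s, L^2(X_{r_2})_s)$ whose kernel takes the value
$1$ at $0$, and these operators satisfy
$$\Lambda_s^{r_2,r_3} \circ \La =
\frac{\binom{n}{r_2}}{\binom{n}{s} - \binom{n}{s-1}} \,
\Lambda_s^{r_1,r_3}.$$
\end{The}

\begin{proof}
Let $s \le r \le n-s$. Taking for $T$ the projection of $L^2(X_s)$
onto $L^2(X_s)_s$, Lemma \ref{lemma} shows that $A_r$ does not vanish
on $L^2(X_s)_s$. By Schur's lemma, $A_r$ maps this space
isomorphically onto $L^2(X_r)_s$. Let $B_r: L^2(X_r) \to L^2(X_s)$ be
the inverse isomorphism, extended by zero. Then $B_r \circ A_r$ is the
identity on $L^2(X_s)_s$, and $A_r \circ B_r$ is the projection onto
$L^2(X_r)_s$, whose trace is $d_s$.

Applying Lemma \ref{lemma} twice with $T = B_{r_1}$, and then
(\ref{trace}), we get
$$\xi_{A_{r_2} \circ B_{r_1}}(0) = \xi_{B_{r_1}}(0) = \xi_{A_{r_1}
\circ B_{r_1}}(0) = \frac{d_s}{\binom{n}{r_1}} \neq 0.$$
Since $A_{r_2} \circ B_{r_1}$ lies in the one-dimensional space
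$\Hom(L^2(X_{r_1})_s, L^2(X_{r_2})_s)$, the normalized operator
exists, is unique, and equals
\begin{equation} \label{quotient}
\La = \frac{\binom{n}{r_1}}{d_s} \, A_{r_2} \circ B_{r_1}.
\end{equation}
The range of $B_{r_1}$ is $L^2(X_s)_s$, where $B_{r_2} \circ A_{r_2}$
is the identity. Hence
$$\Lambda_s^{r_2,r_3} \circ \La = \frac{\binom{n}{r_2}}{d_s} \,
\frac{\binom{n}{r_1}}{d_s} \, A_{r_3} \circ B_{r_2} \circ A_{r_2}
\circ B_{r_1} = \frac{\binom{n}{r_2}}{d_s} \, \Lambda_s^{r_1,r_3}.
\qedhere$$
\end{proof}

Every other product of two basis elements is zero, because the left
factor vanishes on the range of the right one. The table is therefore
complete.

\begin{Rem}
In \cite{MP1} the normalization is imposed on the polynomial of degree
$s$ which interpolates the entries of $\La$. Since $s \le N(r_1,r_2)$,
that polynomial is our kernel, and the two normalizations agree. The
proof above did not need the exact degree, but it also follows from
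Lemma \ref{lemma}. It is at most $s$ by (\ref{count}) and
(\ref{quotient}). If $s \ge 1$, the lemma with $s-1$ in place of $s$
embeds the $s$-dimensional space $\Hom(L^2(X_{r_1}),L^2(X_{s-1}))$ into
the $s$-dimensional space of polynomials of degree less than $s$. So
every operator with such a kernel factors equivariantly through
$L^2(X_{s-1})$. This space does not contain $\mathcal{V}_s$, so $\La$
is not one of those operators.
\end{Rem}

\begin{Rem}
The same proof covers the setting of \cite{MP2}, where $X_r$ is the set
of $r$-dimensional subspaces of $\mathbb{F}_q^n$ and $G$ is the general
linear group. We replace binomial coefficients by Gaussian ones and $|x
\setminus y|$ by $k = \dim x/(x \cap y)$, and we interpolate kernels by
polynomials in $q^{-k}$. Section \ref{section1} is otherwise unchanged.
The count in Lemma \ref{lemma} becomes
$$q^{j(b-k-s+j)} \binom{k}{j}_q \binom{b-k}{s-j}_q.$$
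This is a polynomial of degree at most $s$ in $q^{-k}$. It vanishes for
$k = 0, \ldots, j-1$, is not zero for $k = j$, and equals
$\binom{b}{s}_q$ for $k = j = 0$. These are the only properties we
used. Thus Theorem \ref{main} holds with Gaussian coefficients, for the
kernels normalized at $k = 0$.
\end{Rem}

\end{document}
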